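# Furstenberg homogeneity implies weak separation: a proof by one extremal choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki and Rossi proved that a Furstenberg homogeneous self-similar subset of the line with Hausdorff dimension less than one satisfies the uniform weak separation condition. We give a half-page proof that uses only compactness of the Hausdorff metric: choose a subset whose longest gap is smallest relative to its diameter, and look at the endpoints of its copies. The same quantity gives a short proof of their counterexample to the converse. Independently, we give a short covering proof of their microset formula for the Assouad dimension, under a weaker hypothesis.

## 1. Introduction

### The theorem

Let $E\subset[0,1]$ be compact. A *miniset* of $E$ is a subset of $(\lambda E+t)\cap[0,1]$, where $\lambda\ge1$ and $t\in\mathbb R$. A *microset* is a compact limit of minisets in the Hausdorff metric. The set $E$ is *Furstenberg homogeneous* if every microset is a miniset [Fu2].

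Let $\varphi_1,\dots,\varphi_\kappa$ be contracting similarities of $\mathbb R$ with no common fixed point. They may reverse orientation. Let $E=\bigcup_i\varphi_i(E)$ be their self-similar set. For a word $w=i_1\cdots i_n$, write $\varphi_w=\varphi_{i_1}\circ\dots\circ\varphi_{i_n}$ and $w^-=i_1\cdots i_{n-1}$. Fix a bounded set $W\supset E$ and consider the set of maps

$$
\Phi(x,r)=\bigl\{\varphi_w:\ \operatorname{diam}\varphi_w(W)\le r<\operatorname{diam}\varphi_{w^-}(W),\ \ \varphi_w(W)\cap[x-r,x+r]\ne\emptyset\bigr\}.
$$

The *uniform weak separation condition* of [KR], which originates in [LN, Z], says that

$$\sup_{x\in E}\ \sup_{r>0}\ \#\Phi(x,r)<\infty .$$

A particular $W$ is used in [KR]. Our proof works for every $W$.

**Theorem 1** ([KR, Theorem 5.5]). *Suppose that the self-similar set $E\subset[0,1]$ is Furstenberg homogeneous and contains no interval, as is the case when $\dim_{\mathrm H}E<1$. Then the uniform weak separation condition holds.*

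### Previous proofs

The proof in [KR] has three ingredients.

1. A microset formula, proved with Furstenberg's CP-processes, shows that homogeneity forces $\dim_{\mathrm A}E=\dim_{\mathrm H}E$. Here $\dim_{\mathrm A}$ is the Assouad dimension.
2. Fraser, Henderson, Olson and Robinson [FHOR, Theorem 3.1] show that $\dim_{\mathrm A}E=1$ if the maps $\varphi_v^{-1}\varphi_w$ accumulate at the identity.
3. Zerner's equivalences [Z, Theorem 1] turn non-accumulation into the counting condition.

The first ingredient has since been simplified. Käenmäki, Ojala and Rossi [KOR, Proposition 5.7], developing Bishop and Peres [BP, Lemma 2.4.4], prove the Euclidean microset formula without ergodic theory. It can even be bypassed. Full Assouad dimension forces an interval as a microset [FY], and the proof in [FHOR] produces such an interval directly.

The shortest proof I can extract from the literature is therefore the construction of [FHOR] together with ingredient 3. That construction takes a sequence of maps tending to the identity, normalises their orientations, and controls the sign and size of their displacements. It then composes them inductively, at matched scales, to build long approximate arithmetic progressions.

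### What is new

The main contribution is the proof of Theorem 1 in Section 2. **It neither uses nor reproves any of the three ingredients.** It involves no measure, no dimension, no sequence of near-identity maps and no induction. The saving comes from using homogeneity to show that a minimum is *attained*, rather than only to exclude one particular microset.

The other two results announced in [KR] also get short proofs.

- Section 3 shows that the open set condition does not imply homogeneity [KR, Example 5.6]. One inequality replaces the case analysis given there.
- Section 4 proves the microset formula for Moran constructions and self-conformal sets [KR, Proposition 5.1 and Corollary 5.2]. It also removes the assumption that all pieces of a given level have comparable size.

Longest gaps are a standard tool in the study of self-embeddings of Cantor sets. A positive lower bound for the ratio $\gamma$ below is the uniform disconnectedness of David and Semmes [DS]. The observation that two nearly coincident copies of a set produce a longer chain of points underlies [FHOR]. To my knowledge, applying it to an exact minimiser is new.

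## 2. Proof of Theorem 1

Let $K\subset\mathbb R$ be compact with at least two points. A *gap* of $K$ is a bounded component of $\mathbb R\setminus K$. Let $g(K)$ be the length of the longest gap, with $g(K)=0$ if $K$ is an interval. Thus

$$
g(K)=2\max_{y\in\operatorname{conv}K}\operatorname{dist}(y,K). \tag{1}
$$

The ratio

$$\gamma(K)=\frac{g(K)}{\operatorname{diam}K}$$

is invariant under similarities. Call $K\subset E$ a *minimiser* if it minimises $\gamma$ among the compact subsets of $E$ with at least two points.

**Step 1. A minimiser exists.** Take a minimising sequence $K_n\subset E$. The sets $M_n=(K_n-\min K_n)/\operatorname{diam}K_n$ are minisets containing $0$ and $1$. Along a subsequence they converge to a microset $M$, which also contains $0$ and $1$. By (1), $\gamma(M_n)\to\gamma(M)$. By homogeneity, $E$ contains a similar copy of $M$, and this copy is a minimiser.

**Step 2. If $K$ is a minimiser, then $E$ has no point outside $\operatorname{conv}K$ within distance $g(K)$ of $K$.** We have $g(K)>0$, since $E$ contains no interval. Adding such a point to $K$ would increase the diameter and leave $g$ unchanged. It would therefore decrease $\gamma$, which is impossible.

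**Step 3. Count endpoints.** Fix a minimiser $K$ and put

$$c=\frac{g(K)\min_i|\varphi_i'|}{\operatorname{diam}W}>0 .$$

Let $\varphi\in\Phi(x,r)$. Then $\varphi(K)\subset E$ is again a minimiser, and the definition of $\Phi(x,r)$ gives

$$
\varphi(K)\subset[x-2r,\,x+2r],\qquad g(\varphi(K))=|\varphi'|\,g(K)>cr .
$$

By Step 2, the point $\max\varphi(K)\in E$ is followed by an open interval of length $cr$ that misses $E$. So, as $\varphi$ ranges over $\Phi(x,r)$, distinct values of $\max\varphi(K)$ are at least $cr$ apart. There are thus at most $1+4/c$ such values. The same holds for $\min\varphi(K)$.

Exactly two similarities map $\operatorname{conv}K$ onto a given interval. Hence

$$
\#\Phi(x,r)\le 2\,(1+4/c)^2\qquad\text{for all }x\in\mathbb R,\ r>0. \qquad\blacksquare
$$

**Remarks.**

(a) Step 2 also gives the form of weak separation used in [FHOR]. Suppose that $h=\varphi_v^{-1}\varphi_w$ has $h'\ge\frac12$ and moves both endpoints of $K$ by at most $g(K)/2$. The corresponding endpoints of the minimisers $\varphi_v(K)$ and $\varphi_w(K)$ then differ by at most $\min\{g(\varphi_v(K)),g(\varphi_w(K))\}$. By Step 2 they coincide, so $h$ is the identity.

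(b) Some authors require a miniset to equal $(\lambda E+t)\cap[0,1]$. The proof covers that convention too: replace $K_n$ by $E\cap\operatorname{conv}K_n$, which does not increase $\gamma$.

(c) The hypothesis that $E$ contains no interval cannot be dropped. The homogeneous set $[0,1]$ is generated by $x/2$, $x/3$ and $(x+1)/2$. The maps $x\mapsto 2^{-k}3^{-l}x$ show that $\#\Phi(0,r)\to\infty$ as $r\to0$.

## 3. The converse fails

**Proposition 2** ([KR, Example 5.6]). *The system*

$$\varphi_1(x)=\tfrac12x,\qquad\varphi_2(x)=\tfrac15x+\tfrac12,\qquad\varphi_3(x)=\tfrac17x+\tfrac67$$

*satisfies the open set condition, but its self-similar set $E$ is not Furstenberg homogeneous.*

*Proof.* The images of $I=[0,1]$ are $[0,\frac12]$, $[\frac12,\frac7{10}]$ and $[\frac67,1]$, so the open set condition holds with $(0,1)$. Since $0,1\in E$, we have $E\cap\varphi_i(I)=\varphi_i(E)$. The gaps of $E$ are the intervals $\varphi_w(H)$, where $H=(\frac7{10},\frac67)$. Let $\eta$ be the length of $H$, so that $g(E)=\eta$.

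By Step 1, it suffices to show that the infimum of $\gamma$ over subsets of $E$ equals $5\eta/12$ and is not attained.

For $k,l\ge0$, put $p_k=\frac12 7^{-k}$ and $q_l=\frac15 2^{-l}$. Note that $p_k\neq q_l$. The gaps

$$
\varphi_1\varphi_3^k(H)=\bigl(\tfrac12-\tfrac3{10}p_k,\ \tfrac12-\tfrac17p_k\bigr),\qquad
\varphi_2\varphi_1^l(H)=\bigl(\tfrac12+\tfrac7{10}q_l,\ \tfrac12+\tfrac67q_l\bigr) \tag{2}
$$

have lengths $\eta p_k$ and $\eta q_l$.

Let $K\subset E$ be compact with convex hull $[a,b]$, where $a<b$. After applying finitely many maps $\varphi_i^{-1}$, we may assume that $K$ lies in no single $\varphi_i(I)$. If $H\subset[a,b]$, then $\gamma(K)\ge\eta$. Otherwise $0\le a<\frac12<b\le\frac7{10}$, and there are $k,l\ge0$ with

$$
\tfrac17p_k<\tfrac12-a\le p_k,\qquad \tfrac7{10}q_l<b-\tfrac12\le\tfrac75q_l .
$$

As $a,b\in E$, both gaps in (2) lie in $[a,b]$. Therefore

$$
\gamma(K)\ \ge\ \eta\,\frac{\max\{p_k,q_l\}}{p_k+\frac75q_l}\ >\ \frac{5\eta}{12}, \tag{3}
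$$

where the last inequality is strict because $p_k\ne q_l$.

Conversely, for $l\ge1$ the set

$$\varphi_1\varphi_3^k(E)\ \cup\ \varphi_2\varphi_1^l(E)\ \cup\ \varphi_2\varphi_1^{l-1}\varphi_2(E)$$

consists of three copies of $E$ laid end to end, with diameters $p_k$, $q_l$ and $\frac25q_l$. Its ratio $\gamma$ equals the middle term of (3). Since $\log7/\log2$ is irrational, $p_k/q_l$ can be made arbitrarily close to $1$. That term then approaches $5\eta/12$. $\blacksquare$

## 4. The microset formula

This section is independent of Sections 2 and 3.

### Setting and statement

Let $\Gamma\subset\{1,\dots,\kappa\}^{\mathbb N}$ be nonempty, compact, and mapped into itself by the shift. Write $[w]$ for the cylinder of a finite word $w$. For $F\subset\Gamma$, let $F_*$ be the set of finite prefixes of elements of $F$, including the empty word $\varnothing$.

A *Moran construction* in a complete metric space is a family $(E_w)_{w\in\Gamma_*}$ of closed bounded sets with diameters $d_w>0$, such that $E_w\subset E_{w^-}$ and $d_w\to0$ along the prefixes of each $\omega\in\Gamma$. Intersecting the sets $E_w$ along these prefixes defines a point $\pi(\omega)$, and the map $\pi$ is continuous. Put

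$$
\Gamma(x,r)=\{w\in\Gamma_*\setminus\{\varnothing\}:\ d_w\le r<d_{w^-},\ \ E_w\cap B(x,r)\neq\emptyset\}.
$$

We assume that there are constants $D,N\ge1$ such that

$$d_{vw}\le D\,d_v\,d_w\qquad(vw\in\Gamma_*), \tag{4}$$

$$\#\Gamma(x,r)\le N\qquad(x\in\pi(\Gamma),\ r>0). \tag{5}$$

These are condition (M3) and the uniform finite clustering property of [KR].

For $w\in F_*$, put $F^w=\{\omega:w\omega\in F\}$. Fix a nonempty compact $A\subset\Gamma$. Its family $\mathcal M$ of nonempty *symbolic microsets* is the closure of $\{A^w:w\in A_*\}$ in the Hausdorff metric. Thus $\mathcal M$ is compact and contains $A$.

Convergence $F_n\to F$ means that, for each $m$, the sets $F_n$ and $F$ eventually have the same prefixes of length $m$. So if $A^{v_n}\to F$ and $w\in F_*$, then $A^{v_nw}\to F^w$. Hence

$$F^w\in\mathcal M\qquad\text{whenever }F\in\mathcal M\text{ and }w\in F_*. \tag{6}$$

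Recall that $\dim_{\mathrm A}Y$ is the infimum of those $t$ for which there is a constant $C$ with the following property: for all $x\in Y$ and $0<r<R$, the set $Y\cap B(x,R)$ can be covered by at most $C(R/r)^t$ sets of diameter at most $r$. We always have $\dim_{\mathrm H}Y\le\dim_{\mathrm A}Y$.

**Theorem 3.** *Assume (4) and (5), and let $\alpha=\sup_{F\in\mathcal M}\dim_{\mathrm A}\pi(F)$.*

(i) *The number $\alpha$ is finite, and $\mathcal H^\alpha(\pi(F))>0$ for some $F\in\mathcal M$. In particular,*

$$\sup_{F\in\mathcal M}\dim_{\mathrm A}\pi(F)=\max_{F\in\mathcal M}\dim_{\mathrm H}\pi(F).$$

(ii) *Suppose also that $E_w=\varphi_w(W)$ for an iterated function system $\{\varphi_i\}$ mapping $W$ into itself, and that for some $L\geq 1$,*

$$
\operatorname{dist}(\varphi_w(x),\varphi_w(y))\ge L^{-1}d_w\operatorname{dist}(x,y)\qquad(x,y\in\pi(\Gamma),\ w\in\Gamma_*). \tag{7}
$$

*Then $\dim_{\mathrm A}\pi(A)=\max_{F\in\mathcal M}\dim_{\mathrm H}\pi(F)$.*

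For conformal systems, (4) and (7) are the standard bounded distortion estimates [MU, §2].

In [KR, Proposition 5.1 and Corollary 5.2], the two formulas are proved with suprema in place of maxima, assuming (5) and $C^{-1}\theta^{|w|}\le d_w\le C\theta^{|w|}$ for some $0<\theta<1$. The latter implies (4) with $D=C^3$, so Theorem 3 contains both results. For systems of similarities with the weak separation condition, Dayan [Da] already obtained the maximum and allowed unequal ratios.

The proof iterates an efficient cover. This is Furstenberg's device for subshifts [Fu1, Proposition III.1]. Related iterations appear in [Fa], [BP] and [FHKY]. We apply it to all microsets at once, using compactness of $\mathcal M$, so no measure has to be constructed.

### The covering lemma

**Lemma 4.** *Let $0<s<\infty$. If $\mathcal H^s(\pi(F))=0$ for every $F\in\mathcal M$, then $\alpha<s$.*

*Proof.* Put $\rho(\varnothing)=1$, and $\rho(w)=Dd_w$ for $w\neq\varnothing$. By (4),

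$$\rho(vw)\le\rho(v)\rho(w)\quad\text{and}\quad d_{vw}\le d_v\,\rho(w)\qquad(vw\in\Gamma_*). \tag{8}$$

*Finitely many covers suffice.* Let $F\in\mathcal M$. Cover $\pi(F)$ by balls $B(x_j,r_j)$ centred in $\pi(F)$, with $0<r_j<d_\varnothing$ and $ND^s\sum_jr_j^s<1$. The cylinders of the words in $\bigcup_j\Gamma(x_j,r_j)$ cover $F$. By compactness of $F$ and (5), there is a finite set $\mathcal C$ of these words with

$$F\subset\bigcup_{w\in\mathcal C}[w],\qquad\sum_{w\in\mathcal C}\rho(w)^s<1 .$$

The same cylinders cover every set sufficiently close to $F$. Since $\mathcal M$ is compact, there are finitely many such families $\mathcal C$ with the property that each member of $\mathcal M$ is covered by one of them.

Choose $0<t<s$ so that $\sum_{w\in\mathcal C}\rho(w)^t\le1$ for each of these families. Choose $0<a\le b<1$ so that $a\le\rho(w)\le b$ for all of their words.

*Iterating the covers.* We claim the following.

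> $(*)$ If $F\in\mathcal M$ and $0<\varepsilon\le1/a$, then $F$ is covered by at most $(a\varepsilon)^{-t}$ cylinders $[u]$ with $u\in F_*$ and $\rho(u)\le\varepsilon$.

We prove this for $\varepsilon\ge b^n$ by induction on $n$. For $\varepsilon\ge1$, use the empty word.

Now let $b^{n+1}\le\varepsilon<1$, and pick one of our families $\mathcal C$ that covers $F$. For $w\in\mathcal C\cap F_*$ we have $b^n\le\varepsilon/\rho(w)\le1/a$. By (6), the induction hypothesis applies to $F^w$ at scale $\varepsilon/\rho(w)$. Prefix each resulting word $u$ by $w$. The cylinders $[wu]$ cover $F$, and $\rho(wu)\le\varepsilon$ by (8). Their number is at most

$$\sum_{w\in\mathcal C}\bigl(a\varepsilon/\rho(w)\bigr)^{-t}\le(a\varepsilon)^{-t}.$$

This proves $(*)$.

*Covering a ball.* Let $F\in\mathcal M$, $x\in\pi(F)$ and $0<r<R$. By (5), the set $F\cap\pi^{-1}(B(x,R))$ is covered by at most $N$ cylinders $[v]$ with $v\in F_*$ and $d_v\le R$. (If $R\ge d_\varnothing$, take $v=\varnothing$.)

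Apply $(*)$ to each $F^v$ with $\varepsilon=r/R$. This covers $\pi(F)\cap B(x,R)$ by at most $Na^{-t}(R/r)^t$ sets $E_{vu}$. Each has diameter at most $r$, by (8). Hence $\alpha\le t<s$. $\blacksquare$

### Proof of Theorem 3

(i) By compactness of $\Gamma$, there is $m\ge1$ such that $\rho(w)\le\frac12$ for all $w\in\Gamma_*$ of length $m$. By (8), for every $n$ the set $\pi(\Gamma)$ is covered by at most $\kappa^{mn}$ sets of diameter at most $2^{-n}$. Thus $\mathcal H^s(\pi(\Gamma))=0$ for large $s$, and Lemma 4 gives $\alpha<\infty$.

If $\alpha=0$, the assertion is trivial. Otherwise, Lemma 4 with $s=\alpha$ shows that $\mathcal H^\alpha(\pi(F))$ cannot vanish for every $F\in\mathcal M$.

(ii) Since $A\in\mathcal M$, part (i) gives $\dim_{\mathrm A}\pi(A)\le\max_{F\in\mathcal M}\dim_{\mathrm H}\pi(F)$.

For the reverse inequality, let $t>\dim_{\mathrm A}\pi(A)$, $0<\varepsilon<1$ and $w\in A_*$. The set $\varphi_w(\pi(A^w))=\pi(A\cap[w])$ lies in $\pi(A)$ and has diameter at most $d_w$. It is therefore a union of at most $C\varepsilon^{-t}$ sets of diameter at most $\varepsilon d_w$, where $C$ is independent of $w$ and $\varepsilon$. By (7), $\pi(A^w)$ is a union of at most $C\varepsilon^{-t}$ sets of diameter at most $L\varepsilon$.

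Let $F\in\mathcal M$. As $\pi$ is uniformly continuous, $\pi(F)$ lies in the $\varepsilon$-neighbourhood of some $\pi(A^w)$. So it is covered by at most $C\varepsilon^{-t}$ sets of diameter at most $(L+2)\varepsilon$. Letting $\varepsilon\to0$ gives $\dim_{\mathrm H}\pi(F)\le t$. $\blacksquare$
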